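\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\title{A Short Proof of the Lower Bound for Private Covariance Estimation\\
and a Fingerprinting Lemma for Random Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
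\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kamath, Mouzakis, and
Singhal that estimating a $d$-dimensional Gaussian covariance to Mahalanobis
error $\alpha$ under $(\eps,\delta)$-differential privacy takes
$\Omega(d^2/(\alpha\eps))$ samples. Our hard instance is the identity plus a
uniformly random projection of rank $\lfloor d/2\rfloor$. For this prior, the
fingerprinting lemma follows by rotating two eigenvectors and differentiating
once. The rest needs only Gaussian second moments and Cauchy--Schwarz, with no
concentration inequality or random matrix estimate. The result holds in every
dimension, for all $\alpha\le\sqrt d/20$ and all $\delta\le d/(20n)$, which
contains the original range of parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

The covariance of a Gaussian is among the most basic objects one can try to
learn under \emph{differential privacy} (DP)~\cite{DMNS06}. Kamath, Mouzakis,
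and Singhal~\cite{KMS22} showed that the privacy cost of this task under
approximate DP is $\Omega(d^2/(\alpha\eps))$ samples, which matches the
algorithm of~\cite{KLSU19} up to logarithmic factors. Narayanan~\cite{Nar23}
and Portella and Harvey~\cite{PH25} later found cleaner arguments that also
allow larger errors.

All three proofs use fingerprinting, and all three draw the covariance from a
prior with a density on symmetric matrices. Much of their work comes from this
choice. A bounded prior has a boundary, which interferes with integration by
parts. An unbounded prior produces ill-conditioned matrices, whose contribution
has to be estimated. Neither problem arises if we fix the eigenvalues and
randomize only the eigenvectors, because the orthogonal group is compact and
has no boundary.

\subsection{Our Results}

Our main result is a new proof of the following statement.

\begin{theorem}[Informal version of Theorem~\ref{thm:maha}]\label{thm:inf1}
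Let $\eps\le1$, $\alpha\le\sqrt d/20$, and $\delta\le d/(20n)$. An
$(\eps,\delta)$-DP mechanism that estimates $\Sigma$ from $n$ samples of
$\cN(0,\Sigma)$ with mean squared Mahalanobis error at most $\alpha^2$ needs
$n\ge d^2/(60\alpha\eps)$, even if $\id\preceq\Sigma\preceq2\id$.
\end{theorem}

This contains the main theorem of~\cite{KMS22} (Theorem~1.1, formally
Theorem~4.1), which assumes $\alpha=O(1)$ and
$\delta\le O(\min\{1/n,\,d^2/(n\log(n/d^2))\})$.\footnote{The hidden constants
there are small. The proof in~\cite{KMS22} takes $32\alpha^2\le1/96$ and
$\delta<1/(768n)$, and concludes that $n\ge d^2/(768\alpha\eps)$.}
As in that theorem, a single prior serves for all $n,\alpha,\eps,\delta$, and
we need accuracy only on average over this prior. At the top of the range of
$\alpha$, our condition on $\delta$ is optimal up to a constant factor
(Remark~\ref{rem:delta}). A bound in spectral norm follows at once.

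\begin{theorem}[Informal version of Theorem~\ref{thm:spec}]
For the same $\eps$ and $\delta$, and any $\alpha\le1/20$, estimation to
spectral error $\alpha$ needs $n\ge d^{3/2}/(60\alpha\eps)$.
\end{theorem}

\subsection{Our Techniques}

We take $\Sigma=\id+P$, where $P$ is a uniformly random projection of rank
$\lfloor d/2\rfloor$. Given an estimate $N$ of $P$, we score the sample $X_i$ by
\[
  Z_i=X_i^\top P\,N\,(\id-P)X_i .
\]
The proof compares two bounds. Rotation invariance gives
$\sum_i\E[Z_i]\gtrsim d^2$ for every accurate estimator, and privacy gives
$\E[Z_i]\lesssim\alpha\eps+\delta d$. Three features keep both steps short.
\begin{enumerate}
\item \emph{The spectrum is fixed.} Every $\Sigma$ is well conditioned, and
$\Sigma^{-1}=\id-P/2$ is affine in $P$. No event has to be discarded, and the
parameter does not have to be changed.
\item \emph{The prior is invariant.} Integration by parts produces no boundary
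term and no derivative of the prior.
\item \emph{Privacy is applied with the data held fixed.} The score is then a
bounded function of the output, so the $\delta$ term costs only a Gaussian
second moment. No tail bound or truncation threshold is needed.
\end{enumerate}
The complete argument consists of Lemmas~\ref{lem:dp}, \ref{lem:fing},
and~\ref{lem:upper}, the proof of Theorem~\ref{thm:frob} that combines them,
and a one-line comparison of norms.

\subsection{Related Work}

\paragraph{Earlier proofs.}
The proof in~\cite{KMS22} goes through a fingerprinting lemma for exponential
families. It then reparameterizes the Gaussian, reduces natural parameter
estimation to covariance estimation, bounds a fourth-moment tensor, combines a
net with the Hanson--Wright inequality, and tunes a threshold by cases.
Narayanan~\cite{Nar23} uses the conjugacy of the inverse Wishart prior together
with bounds on its extreme eigenvalues. His core theorem assumes large $d$, a
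fourth-moment error bound, and $\delta\le\eps^2/d^2$. Portella and
Harvey~\cite{PH25}, whose proof is the closest to ours, use a Wishart prior,
the Stein--Haff identity, moments of inverse Wishart matrices, eigenvalue
bounds, and $\chi^2$ tail bounds. The arXiv version of their theorem assumes
$2^{-d}\le\alpha\le\sqrt d/15$ and $\delta\le1/(3n\ln(en))$. The extension to
$\alpha=O(\sqrt d)$ is due to these two papers. Their priors are not supported
on $\{\id\preceq\Sigma\preceq2\id\}$.

\paragraph{Ideas we borrow.}
The comparison of a sample with a resampled copy is the fingerprinting method
of~\cite{BUV14,DSSUV15}. Our $Z_i$ is, up to a constant, the statistic of the
score attack of Cai, Wang, and Zhang~\cite{CWZ23}, restricted to directions
that preserve the spectrum. Lemma~\ref{lem:dp} is standard; see,
e.g.,~\cite{SU17}. Wahl~\cite{Wah20,Wah21} proved van Trees inequalities with
respect to Haar measure to obtain non-private lower bounds for principal
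subspaces. Lemma~\ref{lem:fing} is an elementary instance of that kind of
integration by parts. Our contribution is the observation that these
ingredients combine to prove the full theorem with none of the estimates listed
in the previous paragraph.

\paragraph{Similar hard instances.}
Private lower bounds for spiked covariances were proved in~\cite{CXZ24} by a
private Fano inequality, for exponentially small $\delta$, and in~\cite{LCXZ24}
by a matrix van Trees inequality, in a federated model. Random projections
serve as singular covariances in the mean estimation bounds of~\cite{GLSUZ26}.
A two-block Gaussian family with unknown cross-covariance appears in the
sampling bounds of~\cite{ZYE26}.

\section{Preliminaries}

\textbf{General Notation.}
A dataset is a tuple $X=(X_1,\dots,X_n)$ of independent samples. We write
$X_{\sim i}$ for the dataset in which $X_i$ is exchanged for a fresh sample
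$X_i'$ from the same distribution. An expectation without a subscript is over
the prior, the samples, and the coins of the mechanism.

\medskip\noindent
\textbf{Linear Algebra Preliminaries.}
We write $\|\cdot\|_2$ for the Euclidean norm of a vector and the spectral norm
of a matrix. For matrices, $\ip{A,B}=\tr(A^\top B)$ and $\|A\|_F^2=\ip{A,A}$.
The Mahalanobis norm is $\|A\|_\Sigma=\|\Sigma^{-1/2}A\Sigma^{-1/2}\|_F$. We
use the inequality $\|BAC\|_F\le\|B\|_2\|A\|_F\|C\|_2$ without comment.

\subsection{Privacy Preliminaries}

\begin{definition}[\cite{DMNS06,DKMMN06}]
Two datasets are \emph{neighbors} if they differ in at most one entry. A
randomized mechanism $M$ is \emph{$(\eps,\delta)$-DP} if
$\bP[M(x)\in S]\le e^\eps\,\bP[M(x')\in S]+\delta$ for all neighbors $x,x'$ and
all measurable $S$.
\end{definition}

Processing the output of $M$ without further access to the data preserves this
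property. We always assume $\eps,\delta\in[0,1]$.

\begin{lemma}\label{lem:dp}
Let $Y$ and $Y'$ be the outputs of an $(\eps,\delta)$-DP mechanism on two fixed
neighboring datasets. If $f$ is measurable and $|f|\le B$ on the range of the
mechanism, then
\[
  \E[f(Y)]\le\E[f(Y')]+2\eps\,\E|f(Y')|+2\delta B .
\]
\end{lemma}

\begin{proof}
Write $f=f_+-f_-$ for the positive and negative parts. Apply the definition of
DP to the sets $\{f_\pm>t\}$ and integrate over $t\in[0,B]$. This gives
\[
  \E[f_+(Y)]\le e^{\eps}\,\E[f_+(Y')]+\delta B,
  \qquad
  \E[f_-(Y)]\ge e^{-\eps}\,\E[f_-(Y')]-\delta B .
\]
Subtract, using $e^\eps\le1+2\eps$ and $e^{-\eps}\ge1-2\eps$.
\end{proof}

\section{Fingerprinting for Random Projections}\label{sec:fing}

Section~\ref{sec:setup} defines the prior and the scores.
Section~\ref{sec:main} bounds the scores from below using accuracy, and
Section~\ref{sec:lb} bounds them from above using privacy.

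\subsection{The Prior and the Correlation Terms}\label{sec:setup}

For $d\ge2$, set
\[
  r\coloneqq\lfloor d/2\rfloor,\qquad k\coloneqq r(d-r),
  \qquad\text{so that}\qquad d^2/5\le k\le d^2/4 .
\]
Draw $Q$ from the uniform (Haar) distribution on $d\times d$ orthogonal
matrices, and let $q_1,\dots,q_d$ be its columns. All we use about this
distribution is that $QR$ has the same law as $Q$ for each fixed orthogonal
$R$. Define
\[
  P\coloneqq\sum_{j\le r}q_jq_j^\top,\qquad
  P^\perp\coloneqq\id-P,\qquad
  \Sigma\coloneqq\id+P,
\]
and let $\cD_d$ be the law of $\Sigma$. For $d=1$, let $\cD_1$ be the law of
$1+\cos^2\phi$ for a uniform angle $\phi$. In all cases
$\id\preceq\Sigma\preceq2\id$.

Until Theorem~\ref{thm:frob}, assume $d\ge2$. Since $\Sigma^{-1}=\id-P/2$ and
$\det\Sigma=2^r$, the density of $X\sim\cN(0,\Sigma)^{\otimes n}$ given $Q$ is
\begin{equation}\label{eq:density}
  p_Q(x)=C\exp\Big(-\frac12\sum_{i}\|x_i\|_2^2
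         +\frac14\sum_{i}\sum_{j\le r}\ip{q_j,x_i}^2\Big),
\end{equation}
where $C$ does not depend on $Q$.

Let $\cK$ be the closed convex set of symmetric matrices $A$ with
$0\preceq A\preceq\id$. Let $N$ be a mechanism with values in $\cK$ such that
$\E\|N(X)-P\|_F^2\le\beta^2$. The correlation terms are
\[
  Z_i\coloneqq X_i^\top P\,N(X)\,P^\perp X_i,
  \qquad
  \widetilde Z_i\coloneqq X_i^\top P\,N(X_{\sim i})\,P^\perp X_i .
\]
They are integrable, because $N$ is bounded.

\subsection{The Main Lemma}\label{sec:main}

This step makes no use of privacy.

\begin{lemma}\label{lem:fing}
$\displaystyle\sum_{i=1}^n\E[Z_i]
 =2\,\E\ip{N(X),\,dP-r\id}\ \ge\ 2k-2\beta\sqrt{kd}.$
\end{lemma}

\begin{proof}
Fix a dataset $x$, a matrix $A$, and indices $j\le r<\ell$. Let $Q(t)$ be the
result of replacing columns $j$ and $\ell$ of $Q$ by
\[
  q_j(t)=q_j\cos t+q_\ell\sin t,\qquad q_\ell(t)=q_\ell\cos t-q_j\sin t .
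\]
Then $Q(t)$ has the same law as $Q$, so
$\E_Q\big[q_j(t)^\top A\,q_\ell(t)\;p_{Q(t)}(x)\big]$ does not depend on $t$.
The integrand is smooth and $Q$ ranges over a compact set, so we may
differentiate under the expectation. At $t=0$ we have $q_j'=q_\ell$ and
$q_\ell'=-q_j$, and~\eqref{eq:density} gives
$(\log p_{Q(t)}(x))'=\frac12\sum_i\ip{q_j,x_i}\ip{q_\ell,x_i}$. Hence
\[
  \E_Q\Big[\Big(q_\ell^\top Aq_\ell-q_j^\top Aq_j
  +\frac12\sum_i\ip{x_i,q_j}\,(q_j^\top Aq_\ell)\,\ip{q_\ell,x_i}\Big)\,
  p_Q(x)\Big]=0 .
\]
Sum over all pairs $j\le r<\ell$. Since
$(d-r)\ip{A,P}-r\ip{A,P^\perp}=\ip{A,dP-r\id}$, we obtain
\[
  \E_Q\Big[\sum_i x_i^\top PAP^\perp x_i\;p_Q(x)\Big]
  =2\,\E_Q\big[\ip{A,dP-r\id}\;p_Q(x)\big].
\]
Now average over $A\sim N(x)$, whose law does not depend on $Q$, and integrate
over $x$. By Fubini's theorem, this is the claimed identity.

For the inequality, write $N(X)=P+(N(X)-P)$. We have $\ip{P,dP-r\id}=k$ and
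$\|dP-r\id\|_F^2=r(d-r)^2+(d-r)r^2=kd$, so Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{From the Lemma to the Lower Bound}\label{sec:lb}

\begin{lemma}\label{lem:upper}
If $N$ is $(\eps,\delta)$-DP, then $\E[Z_i]\le3\beta\eps+2\delta d$ for every
$i$.
\end{lemma}

\begin{proof}
Put $a=PX_i$, $b=P^\perp X_i$, and $N'=N(X_{\sim i})$. Conditioned on $Q$, $X$,
and $X_i'$, the function $f(A)=a^\top Ab$ is fixed, and
$|f|\le\|a\|_2\|b\|_2$ on $\cK$. Applying Lemma~\ref{lem:dp} and then removing
the conditioning gives
\begin{equation}\label{eq:compare}
  \E[Z_i]\le\E[\widetilde Z_i]+2\eps\,\E|\widetilde Z_i|
  +2\delta\,\E\big[\|a\|_2\|b\|_2\big].
\end{equation}
Conditioned on $Q$ alone, $a\sim\cN(0,2P)$, $b\sim\cN(0,P^\perp)$, and $N'$ are
mutually independent. Therefore $\widetilde Z_i=a^\top N'b$ has mean zero, and
\[
  \E[\widetilde Z_i^2]=2\,\E\|PN'P^\perp\|_F^2
  =2\,\E\|P(N'-P)P^\perp\|_F^2\le2\beta^2 .
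\]
Here we used $PP^\perp=0$ and the fact that $(P,N')$ has the same law as
$(P,N(X))$. By Cauchy--Schwarz, $\E|\widetilde Z_i|\le\sqrt2\,\beta$ and
$\E[\|a\|_2\|b\|_2]\le\sqrt{2r(d-r)}\le d$. Substitute these bounds
into~\eqref{eq:compare}.
\end{proof}

Together, the two lemmas give the lower bound in Frobenius norm.

\begin{theorem}\label{thm:frob}
Let $d\ge1$, $\Sigma\sim\cD_d$, and $X\sim\cN(0,\Sigma)^{\otimes n}$. If $M$ is
$(\eps,\delta)$-DP and $\E\|M(X)-\Sigma\|_F^2\le\beta^2$ with
$0\le\beta\le\sqrt d/10$, then
\begin{equation}\label{eq:main}
  n\,(3\beta\eps+2\delta d)\ge d^2/5 .
\end{equation}
For $d\ge2$, it is enough that $\beta\le\sqrt d/5$.
\end{theorem}

\begin{proof}
Suppose $d\ge2$. Let $N(X)$ be the point of $\cK$ nearest to $M(X)-\id$ in
Frobenius norm. Then $N$ is $(\eps,\delta)$-DP. Since $\cK$ is convex and
contains $P$, we have $\|N(X)-P\|_F\le\|M(X)-\Sigma\|_F$. Also
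$2\beta\sqrt{kd}\le\frac25d\sqrt k\le k$, because $d\le\sqrt{5k}$.
Lemmas~\ref{lem:fing} and~\ref{lem:upper} now give
\[
  d^2/5\le k\le\sum_i\E[Z_i]\le n\,(3\beta\eps+2\delta d).
\]

For $d=1$, we turn $M$ into an estimator for $\Sigma\sim\cD_2$. Let $u_1=(1,0)$
and $u_2=(1,1)/\sqrt2$. Each variance
$v_m=u_m^\top\Sigma u_m=1+\ip{u_m,q_1}^2$ has law $\cD_1$, and $\tr\Sigma=3$
implies
\[
  \Sigma=\begin{pmatrix}v_1&v_2-\frac32\\[2pt] v_2-\frac32&3-v_1\end{pmatrix}.
\]
Split $2n$ samples into two halves. Estimate $v_m$ by running $M$, with fresh
coins, on the inner products of the $m$-th half with $u_m$, and substitute the
two estimates into this matrix. Each sample enters only one run, so the result
is $(\eps,\delta)$-DP. Its mean squared Frobenius error is at most
$(2\beta)^2$, and $2\beta\le\sqrt2/5$. The case $d=2$ gives
$2n(6\beta\eps+4\delta)\ge4/5$, which is~\eqref{eq:main} for $d=1$.
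\end{proof}

\section{Lower Bounds for Gaussian Covariance Estimation}

\subsection{Error in the Mahalanobis Norm}

\begin{theorem}[Mahalanobis Norm]\label{thm:maha}
For every $d\ge1$, there is a distribution $\cD_d$ over covariance matrices with
$\id\preceq\Sigma\preceq2\id$ for which the following holds. Let
$\Sigma\sim\cD_d$ and $X\sim\cN(0,\Sigma)^{\otimes n}$. Let
$M\colon\bR^{n\times d}\to\bR^{d\times d}$ be $(\eps,\delta)$-DP, with
$\eps,\delta\in[0,1]$ and $\delta\le d/(20n)$. If
$\E\|M(X)-\Sigma\|_\Sigma^2\le\alpha^2$ and $0\le\alpha\le\sqrt d/20$, then
\[
  n\ge\frac{d^2}{60\,\alpha\eps}.
\]
(When $\alpha\eps=0$, this means that no such mechanism exists.)
\end{theorem}

\begin{proof}
Since $\Sigma\preceq2\id$, every matrix $A$ satisfies
$\|A\|_F\le2\|A\|_\Sigma$. Theorem~\ref{thm:frob} with $\beta=2\alpha$ gives
$6n\alpha\eps\ge d^2/5-2n\delta d\ge d^2/10$.
\end{proof}

\begin{remark}\label{rem:delta}
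Let $n\ge m=800d$, and consider the mechanism that outputs
$\frac1m\sum_{i\in S}X_iX_i^\top$ for a uniformly random set $S$ of $m$
indices. It is $(0,800d/n)$-DP, and its mean squared Mahalanobis error is
$d(d+1)/m\le d/400$. So at $\alpha=\sqrt d/20$, the hypothesis
$\delta\le d/(20n)$ can be relaxed by at most a constant factor.
\end{remark}

\subsection{Error in the Spectral Norm}

We deduce the spectral bound by the same reduction as~\cite{KMS22}.

\begin{theorem}[Spectral Norm]\label{thm:spec}
Let $\Sigma$, $X$, $M$, $\eps$, and $\delta$ be as in Theorem~\ref{thm:maha},
but assume instead that
$\E\|\Sigma^{-1/2}(M(X)-\Sigma)\Sigma^{-1/2}\|_2^2\le\alpha^2$ with
$0\le\alpha\le1/20$. Then $n\ge d^{3/2}/(60\,\alpha\eps)$.
\end{theorem}

\begin{proof}
Since $\|A\|_F\le\sqrt d\,\|A\|_2$, Theorem~\ref{thm:maha} applies with
$\alpha\sqrt d$ in place of $\alpha$.
\end{proof}

\section{Conclusions and Open Problems}

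The full privacy cost of Gaussian covariance estimation is already present when
the eigenvalues are known, and in that setting it can be derived from rotation
invariance and second moments. Appendix~\ref{sec:exp} shows that our way of
applying privacy also shortens the proof of the general theorem for exponential
families in~\cite{KMS22}. We have not revisited their separate result on
heavy-tailed means.

Our argument leaves two questions. Remark~\ref{rem:delta} concerns only errors
of order $\sqrt d$, and we have not determined the largest admissible $\delta$
for smaller $\alpha$. We also work with mean squared error throughout. It would
be useful to have an equally short proof, with no logarithmic loss, for
mechanisms that are accurate only with constant probability.

\appendix

\section{Recovering the Bound for Exponential Families}\label{sec:exp}

Nothing above depends on this appendix. We show that Lemma~\ref{lem:dp},
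applied with the data fixed, yields Theorem~3.5 of~\cite{KMS22} in a form with
no threshold. The first half of the proof is their integration by parts.

Let $p_\eta(x)\propto h(x)e^{\ip{\eta,T(x)}}$ be an exponential family with
$\eta\in\bR^\kappa$. Write $\mu_T$ and $\Sigma_T$ for the mean and covariance of
$T$ under $p_\eta$. Draw $\eta$ uniformly from a box with midpoint $m$ and side
lengths $R_1,\dots,R_\kappa$, contained in the interior of the natural
parameter range, and let $X\sim p_\eta^{\otimes n}$. Put $\theta=\eta-m$ and
$w_j=R_j^2/4-\theta_j^2$.

\begin{theorem}
Let $M$ be $(\eps,\delta)$-DP with values in $\prod_j[-R_j/2,R_j/2]$, and
suppose $\E\|M(X)-\theta\|_2^2\le\|R\|_2^2/24$. Define
$s_j=w_j(M_j(X_{\sim1})-\theta_j)$ and
$B_i=\frac14\|R\|_\infty^3\sqrt\kappa\,\|T(X_i)-\mu_T\|_2$. Then
\[
  n\Big(2\eps\,\E_\eta\sqrt{\E[s^\top\Sigma_Ts\mid\eta]}+2\delta\,\E[B_1]\Big)
  \ge\frac{\|R\|_2^2}{24}.
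\]
\end{theorem}

\begin{proof}
Let $f_i(y)=\sum_jw_j(y_j-\theta_j)(T_j(X_i)-\mu_{T,j})$ and
$g_j(\eta)=\E[M_j(X)\mid\eta]$. Differentiating under the integral and using
$\E[T(X_i)\mid\eta]=\mu_T$ gives
$\partial_jg_j=\E[(M_j(X)-\theta_j)\sum_i(T_j(X_i)-\mu_{T,j})\mid\eta]$. The
weight $w_j$ vanishes at both ends of the $j$-th side, so integration by parts
yields
\[
  \sum_i\E[f_i(M(X))]=\sum_j\E[w_j\,\partial_jg_j]=2\,\E\ip{\theta,M(X)}
  \ge\E\|\theta\|_2^2-\E\|M(X)-\theta\|_2^2\ge\frac{\|R\|_2^2}{24},
\]
where we used $\E\|\theta\|_2^2=\|R\|_2^2/12$.

Conditioned on $\eta$, $X$, and $X_i'$, the function $f_i$ is fixed and
$|f_i|\le B_i$ on the range of $M$. Conditioned on $\eta$ alone,
$f_i(M(X_{\sim i}))$ has mean zero and second moment
$\E[s^\top\Sigma_Ts\mid\eta]$. By Lemma~\ref{lem:dp} and Cauchy--Schwarz, each
$\E[f_i(M(X))]$ is at most the quantity in parentheses in the statement.
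\end{proof}

For every threshold $\tau>0$, we have
$\delta\,\E[B_1]\le\delta\tau+\int_\tau^\infty\bP[B_1>t]\,dt$. Substituting this
bound gives the inequality of~\cite[Theorem~3.5]{KMS22}.

\end{document}
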